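\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Subwavelength perturbations of a Dirichlet boundary]{Wave and resolvent estimates for arbitrary subwavelength perturbations of a Dirichlet boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the change in a Dirichlet wave when a Lipschitz domain is modified in an arbitrary way within distance $\delta$ of its boundary. We prove that the propagator $\sin(t\sqrt{-\Delta})/\sqrt{-\Delta}$ changes by $O(\delta(1+|t|))$ in operator norm. It follows that the field scattered by a nontrapping obstacle at wavenumber $k$ changes by $O(k\delta)$, and that the nontrapping resolvent bound persists up to $k\sim 1/\delta$. We also find the sharp threshold in the presence of trapping. For exact solutions of the Dirichlet problem, this answers a question of Chaumont-Frelet and Spence.
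\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the dependence on the open set $D\subset\R^d$, $d\ge2$, of the solution to
$$
\left\{\begin{array}{l}
\partial_t^2u-\Delta u=0\quad\text{in }\R\times D,\\
u=0\quad\text{on }\R\times\partial D,\\
u(0)=f,\quad \partial_tu(0)=g.
\end{array}\right.
$$
Let $A_D\ge0$ be the Dirichlet Laplacian, with form domain $H^1_0(D)$. Then $u(t)=C_D(t)f+S_D(t)g$, where
$$
C_D(t)=\cos\big(t\sqrt{A_D}\big),\qquad S_D(t)=\frac{\sin(t\sqrt{A_D})}{\sqrt{A_D}}.
$$
Functions on $D$ are always extended by zero, and functions of $A_D$ act on $L^2(\R^d)$ by restriction to $D$. An unmarked norm is that of $L^2(\R^d)$ or the corresponding operator norm.

Fix an open set $\Omega$ with nonempty compact Lipschitz boundary. It may be a bounded domain or the exterior of an obstacle. We call an open set $\Omega'$ a \emph{$\delta$-perturbation} of $\Omega$ if
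$$
(\Omega\setminus\Omega')\cup(\Omega'\setminus\Omega)\subset\{x:\dist(x,\partial\Omega)\le\delta\}.
$$
Nothing else is assumed about $\Omega'$. Its boundary may be a staircase or a fractal, and it may have cracks, cavities or infinitely many components.

Rayleigh's roughness criterion (see \cite{BS}) predicts that a wave of frequency $k$ does not distinguish $\Omega'$ from $\Omega$ when $k\delta\ll1$. Chaumont-Frelet and Spence \cite[Section 1]{CS} raised the question of proving that every subwavelength variation of the geometry goes unseen by a Helmholtz solution or by its finite element approximation, possibly regardless of the norm of the solution operator. We settle this for exact solutions with the Dirichlet condition. Our first result is in the time domain and has no dynamical hypothesis.

\begin{theorem}\label{wave}
There are $C,\delta_0>0$, depending only on $\Omega$, such that every $\delta$-perturbation $\Omega'$ with $0<\delta\le\delta_0$ satisfies
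\begin{equation}\label{sine}
\|S_{\Omega'}(t)-S_\Omega(t)\|\le C\delta(1+|t|),\qquad t\in\R.
\end{equation}
If $u$ and $u'$ are the solutions in $\Omega$ and $\Omega'$ with data $f\in H^1_0(\Omega)$ and $g\in L^2(\R^d)$, then
\begin{equation}\label{solutions}
\|u'(t)-u(t)\|\le C\delta(1+|t|)\big(\|f\|_{H^1}+\|g\|\big).
\end{equation}
The same holds for $f\in H^1_0(\Omega')$.
\end{theorem}

For a wave of frequency $k$, the relative error over a bounded time interval is thus $O(k\delta)$. The dependence on both $\delta$ and $t$ is sharp (see Section \ref{S:sharp}).

Theorem \ref{wave} leads to a bound for the Helmholtz equation. For $\Im\tau>0$ put $R_D(\tau)=(A_D-\tau^2)^{-1}$. With $\jx=(1+|x|^2)^{1/2}$, set
$$
G_D(k)=\lim_{\epsilon\downarrow0}\jx^{-1}R_D(k+i\epsilon)\jx^{-1},\qquad N(k)=1+k\|G_\Omega(k)\|,
$$
whenever the limit exists in operator norm. For $D=\Omega$ it exists at every $k>0$ if $\Omega$ is a connected exterior domain, and away from the eigenfrequencies if $\Omega$ is bounded.

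\begin{theorem}\label{helmholtz}
There are $c,C>0$, depending only on $\Omega$, with the following property. Suppose that $k\ge1$, that $G_\Omega(k)$ exists, and that
\begin{equation}\label{threshold}
k\delta N(k)\le c.
\end{equation}
Then $G_{\Omega'}(k)$ exists for every $\delta$-perturbation $\Omega'$, and
\begin{equation}\label{resdiff}
\|G_{\Omega'}(k)-G_\Omega(k)\|\le C\delta N(k)^2.
\end{equation}
If $\Omega$ is an exterior domain, the total fields $u,u'$ produced by an incident plane wave of unit amplitude satisfy $\|\jx^{-1}(u'-u)\|\le Ck\delta N(k)^2$.
\end{theorem}

One has $N(k)=O(1)$ outside smooth nontrapping obstacles \cite{Va,MS} and star-shaped Lipschitz obstacles \cite{CM}. In these cases the field changes by $O(k\delta)$, and $\Omega'$ obeys the nontrapping bound $\|G_{\Omega'}(k)\|\le C/k$ for $1\le k\le c/\delta$. In general the factor $N(k)$ cannot be removed from \eqref{threshold}, so at a fixed frequency the answer does depend on the norm of the solution operator. Theorem \ref{wave} is false for the Neumann condition. We do not treat finite element solutions.

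Earlier results are of two kinds. The first allows rough perturbations at a fixed frequency. Qualitative convergence goes back at least to Rauch and Taylor \cite{RT}. Savar\'e and Schimperna \cite{SS} proved the optimal $O(\delta)$ bound in $L^2$ for coercive elliptic problems when one of the two domains is Lipschitz, and Theorem \ref{wave} is the hyperbolic counterpart of that bound. Inserted in the resolvent identity, the elliptic bound controls the relative error in $R_\Omega(k+i)$ only when $k^3\delta\ll1$. For rates of convergence of individual eigenvalues and eigenfunctions, see \cite{BL,BBL,CGI}.

Results of the second kind pull the problem back to a reference domain. They include the frequency-explicit estimates of \cite{CS}, of Hiptmair, Schwab and Spence \cite{HSS} for penetrable obstacles, and of Henr\'iquez, D\"olz and Pinto \cite{HDP} for boundary integral operators, as well as the time-domain bounds of \cite{KWN}. There the perturbation is measured by the derivative of a map between the two domains. This derivative is not small even for a staircase, and in our setting no such map need exist.

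We deduce Theorem \ref{wave} from a comparison principle which holds for all open sets.

\begin{theorem}\label{sandwich}
Let $\Omega_-\subset\Omega'\subset\Omega_+$ be open subsets of $\R^d$, and let $\varepsilon>0$. If
\begin{equation}\label{hyp}
\|S_{\Omega_+}(t)-S_{\Omega_-}(t)\|\le\varepsilon(1+|t|)\quad\text{for all }t,
\end{equation}
then $\|S_{\Omega'}(t)-S_{\Omega_-}(t)\|\le C_0\varepsilon(1+|t|)$ for all $t$, where $C_0$ is an absolute constant.
\end{theorem}

The proof runs as follows. We trap $\Omega'$ between two images $\Omega_\pm$ of $\Omega$ under the flow of a vector field $X$ transversal to $\partial\Omega$. The commutator of $\Delta$ with $X\cdot\nabla$ has order two, which is the basis of Rellich's bound for normal derivatives \cite{Re,HT}. In integrated form this gives \eqref{hyp} with $\varepsilon=O(\delta)$.

For eigenvalues, the min-max principle would now finish the argument. Propagators are not monotone in the domain, so we look for a sign elsewhere. The function $v=(R_{\Omega_+}(\tau)-R_{\Omega_-}(\tau))F$ satisfies
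$$
\|\nabla v\|^2-\Re(\tau^2)\|v\|^2=\Re\la v,F\ra+2\Im(\tau^2)\,\Im\la v,R_{\Omega_+}(\tau)F\ra .
$$
The right side is small by \eqref{hyp}. The quadratic form on the left is highly indefinite on $H^1_0(\Omega_+)$. Up to frequencies of order $1/\varepsilon$, however, it is positive on all functions whose source lies outside $\Omega_-$ (Proposition \ref{positive}). On this subspace $\Omega'$ can be treated as a Galerkin approximation to $\Omega_+$ for a coercive problem, and no regularity of $\Omega'$ is needed. Monotonicity under inclusion of obstacles was used for scattering phases by Helton and Ralston \cite{HR}.

\section{Propagators and resolvents on an open set}

We collect some consequences of the spectral theorem, valid for any open set $D$. Inner products are linear in the first variable. We have $\|S_D(t)\|\le|t|$ and $\|\nabla S_D(t)\|\le1$. For $\Im\tau>0$,
\begin{equation}\label{laplace}
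R_D(\tau)=\int_0^\infty e^{i\tau t}S_D(t)\,dt,\qquad -i\tau R_D(\tau)=\int_0^\infty e^{i\tau t}C_D(t)\,dt,
\end{equation}
and $R_D(\tau)^*=R_D(-\bar\tau)$. Put
$$
b_\tau(v,w)=\la\nabla v,\nabla w\ra-\tau^2\la v,w\ra .
$$
Since $\tau^2\notin[0,\infty)$, this form defines an isomorphism from $H^1_0(D)$ onto $H^{-1}(D)$. For $F\in L^2(\R^d)$ and $w\in H^1_0(D)$,
\begin{equation}\label{weak}
b_\tau(R_D(\tau)F,w)=\la F,w\ra,\qquad b_\tau(w,R_D(\tau)^*F)=\la w,F\ra .
\end{equation}

We will invert \eqref{laplace} using a bounded range of frequencies. Fix an even function $\psi\in C_0^\infty((-1,1);[0,1])$ with $\psi(0)=1$.

\begin{lemma}\label{inversion}
For all $\eta,M>0$ and $t\ge0$,
$$
\Big\|\frac1{2\pi}\int\psi(\sigma/M)e^{-i\sigma t}R_D(\sigma+i\eta)\,d\sigma-e^{-\eta t}S_D(t)\Big\|\le\frac CM,
$$
where $C$ depends only on $\psi$.
\end{lemma}

\begin{proof}
Let $h(s)=e^{-\eta s}S_D(s)$ for $s\ge0$, and $h(s)=0$ for $s<0$. For $\lambda\ge0$ and $s\ge0$,
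$$
\big|\partial_s\big(e^{-\eta s}\lambda^{-1}\sin\lambda s\big)\big|\le e^{-\eta s}(1+\eta s)\le1.
$$
Hence $\|h(s)-h(s')\|\le|s-s'|$ on $\R$. By \eqref{laplace}, the first term in the statement equals $\int\kappa(s)h(t-s/M)\,ds$, where $\kappa(s)=(2\pi)^{-1}\int\psi(\sigma)e^{-i\sigma s}d\sigma$. As $\int\kappa=1$, this differs from $h(t)$ by at most $M^{-1}\int|s\kappa(s)|\,ds$.
\end{proof}

\section{Transversal flows: estimating the smooth perturbations}\label{S:flow}

In this section we construct $\Omega_\pm$ and verify \eqref{hyp}. Sliding a Lipschitz domain into itself is a standard device, used in the elliptic setting in \cite{SS,BL}. Constants in this section depend only on $\Omega$.

\subsection{The inner and outer domains}
Let $\rho$ be the signed distance to $\partial\Omega$, positive in $\Omega$. Fix a closed ball $B_0$ disjoint from $\overline\Omega$.

\begin{lemma}\label{flow}
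There are $c_0,r>0$ and a vector field $X\in C_0^\infty(\R^d\setminus B_0;\R^d)$ whose flow $\Phi_s$ satisfies
\begin{equation}\label{inward}
\rho(\Phi_s(x))\ge\min\{r,\rho(x)+c_0s\}\qquad\text{if }s\ge0,\ \rho(x)>-r.
\end{equation}
In particular, if $0<\delta<r$ and $s=2\delta/c_0$, then every $\delta$-perturbation satisfies
\begin{equation}\label{nested}
\Phi_s(\Omega)\subset\Omega'\subset\Phi_{-s}(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
Near a boundary point, $\Omega$ coincides with the region $E$ above a Lipschitz graph. Let $e$ be the vertical unit vector, let $L$ bound the Lipschitz constants of these graphs, and put $c_0=(1+L^2)^{-1/2}$. For $s>0$, translation by any vector in the ball $B(se,c_0s)$ maps $E$ into $E$, and the opposite translation maps the complement of $E$ into itself. Therefore $e\cdot\nabla\rho\ge c_0$ almost everywhere near the boundary point.

Patch these constant vectors together by a nonnegative partition of unity supported away from $B_0$. The resulting field satisfies $X\cdot\nabla\rho\ge0$ almost everywhere, and $X\cdot\nabla\rho\ge c_0$ almost everywhere on $\{|\rho|<r\}$ for some $r>0$. By Fubini's theorem we may integrate along almost every trajectory. This gives \eqref{inward} for almost every $x$, and then for every $x$ by continuity.

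For $s=2\delta/c_0$ we obtain $\Phi_s(\Omega)\subset\{\rho>\delta\}$ and $\{\rho\ge-\delta\}\subset\Phi_{-s}(\Omega)$. These inclusions imply \eqref{nested}.
\end{proof}

\subsection{An integrated Rellich estimate}

\begin{proposition}\label{smooth}
For $|s|\le1$ and $t\in\R$,
$$
\|S_{\Phi_s(\Omega)}(t)-S_\Omega(t)\|\le C|s|(1+|t|).
$$
\end{proposition}

\begin{proof}
Write $D=\Phi_s(\Omega)$, which is disjoint from $B_0$. The operators
$$
W_sv=|\det d\Phi_{-s}|^{1/2}\,v\circ\Phi_{-s}
$$
form a unitary group on $L^2(\R^d)$ with generator $-X\cdot\nabla-\frac12\operatorname{div}X$, and $W_s$ maps $H^1_0(\Omega)$ onto $H^1_0(D)$. If $v\in H^1(\R^d)$ vanishes on $B_0$, Poincar\'e's inequality gives $\|v\|_{L^2(\supp X)}\le C\|\nabla v\|$. From the formula for the generator and the chain rule, respectively, we get
\begin{equation}\label{W}
\|W_{\pm s}v-v\|\le C|s|\,\|\nabla v\|,\qquad\|\nabla W_{\pm s}v-W_{\pm s}\nabla v\|\le C|s|\,\|\nabla v\|.
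\end{equation}

Let $F,F'$ be unit vectors in $L^2(\R^d)$, and put $u(\theta)=S_\Omega(\theta)F$ and $w(\theta)=S_D(t-\theta)F'$. By density we may assume that $F|_\Omega$ and $F'|_D$ have bounded spectral support, so that $u$ and $w$ are smooth in $\theta$. The two wave equations give
$$
\frac d{d\theta}\big(\la W_s\dot u,w\ra-\la W_su,\dot w\ra\big)=\la\nabla W_su,\nabla w\ra-\la\nabla u,\nabla W_{-s}w\ra .
$$
By \eqref{W} and unitarity, the right side is $O(|s|)$. Integration from $0$ to $t$ yields
$$
\|W_sS_\Omega(t)-S_D(t)W_s\|\le C|s||t|.
$$
Again by \eqref{W}, both $(W_s-1)S_\Omega(t)$ and $S_D(t)(W_s-1)=((W_{-s}-1)S_D(t))^*$ have norm $O(|s|)$. The proposition follows.
\end{proof}

\section{Positivity for sources in the layer}\label{S:positive}

Now let $\Omega_-\subset\Omega'\subset\Omega_+$ be arbitrary open sets. Write $H_-\subset H'\subset H_+$ for their $H^1_0$ spaces, and $R_-,R',R_+$ for their resolvents. For $\tau=\sigma+i\eta$ with $\eta>0$, put $y=\Im\tau^2=2\sigma\eta$. Then
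$$
b_\tau(v,w)=q(v,w)-iy\la v,w\ra,\qquad q(v,w)=\la\nabla v,\nabla w\ra-(\sigma^2-\eta^2)\la v,w\ra .
$$
The Hermitian form $q$ is the same for $\tau$ and $-\bar\tau$. We write $q(v)=q(v,v)$.

\subsection{The positivity estimate}
The functions with source outside $\Omega_-$ form the space
$$
\cN_\tau=\{v\in H_+:\ b_\tau(v,h)=0\text{ for all }h\in H_-\}.
$$
Note that $\cN_{-\bar\tau}$ consists of those $w\in H_+$ with $b_\tau(h,w)=0$ for all $h\in H_-$. By \eqref{weak}, the operator
$$
K(\tau)=R_+(\tau)-R_-(\tau)
$$
takes values in $\cN_\tau$. Define $p(\tau,F)=q(K(\tau)F)$.

For $v=K(\tau)F$ we have
$$
b_\tau(v,v)=b_\tau(v,R_+F)=\overline{b_\tau(R_+F,v)}-2iy\la v,R_+F\ra=\la v,F\ra-2iy\la v,R_+F\ra .
$$
Taking real parts gives the identity from the Introduction,
\begin{equation}\label{identity}
p(\tau,F)=\Re\la K(\tau)F,F\ra+2y\,\Im\la K(\tau)F,R_+(\tau)F\ra .
\end{equation}
Since $|y|\,\|R_+(\tau)\|\le1$, it follows that
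\begin{equation}\label{pbound}
|p(\tau,F)|\le3\|K(\tau)\|\,\|F\|^2.
\end{equation}

The inequality we want is
\begin{equation}\label{sector}
|y|\,\|v\|^2\le q(v)\qquad\text{for all }v\in\cN_\tau.
\end{equation}
We first record what it implies.

\begin{lemma}\label{CS}
Suppose that \eqref{sector} holds at $\tau$. If $v\in\cN_\tau$ and $w\in\cN_\tau\cup\cN_{-\bar\tau}$, then $q(w)\ge0$ and
$$
|b_\tau(v,w)|\le2\,q(v)^{1/2}q(w)^{1/2}.
$$
\end{lemma}

\begin{proof}
If $w\in\cN_\tau$, apply the Cauchy--Schwarz inequality to $q$, which is nonnegative on $\cN_\tau$, and bound $y\la v,w\ra$ by \eqref{sector}.

If $w\in\cN_{-\bar\tau}$, let $h\in H_-$ solve $b_\tau(h,\cdot)=b_\tau(w,\cdot)$ on $H_-$. Then $\tilde w=w-h$ lies in $\cN_\tau$, and $b_\tau(v,\tilde w)=b_\tau(v,w)$. Also
$$
b_\tau(\tilde w,\tilde w)=b_\tau(\tilde w,w)=b_\tau(w,w),
$$
so $q(\tilde w)=q(w)$. The first case now applies to $v$ and $\tilde w$.
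\end{proof}

The next proof combines a continuity argument in $\sigma$ with the Aubin--Nitsche duality argument, as applied to indefinite forms by Schatz \cite{Sch}.

\begin{proposition}\label{positive}
Fix $\eta,M>0$, and suppose that
\begin{equation}\label{small}
|y|\,\|K(\sigma+i\eta)\|\le\tfrac1{24}\qquad\text{for all }|\sigma|\le M.
\end{equation}
Then \eqref{sector} holds at $\tau=\sigma+i\eta$ for all $|\sigma|\le M$.
\end{proposition}

\begin{proof}
We show first that \eqref{sector} improves itself. Assume it at one such $\tau$, and let $v\in\cN_\tau$. By \eqref{weak} and the definition of $\cN_\tau$,
$$
\|v\|^2=b_\tau(v,R_+^*v)=b_\tau(v,K(-\bar\tau)v).
$$
Lemma \ref{CS} and \eqref{pbound} bound this by $2q(v)^{1/2}(3\|K(\tau)\|)^{1/2}\|v\|$. Hence
$$
\|v\|^2\le12\|K(\tau)\|\,q(v).
$$
By \eqref{small} this gives $|y|\|v\|^2\le q(v)/2$. It also bounds $\|\nabla v\|^2=q(v)+(\sigma^2-\eta^2)\|v\|^2$ by a multiple of $q(v)$. Thus, for some $c_\tau>0$,
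\begin{equation}\label{coercive}
q(v)-|y|\,\|v\|^2\ge\tfrac12q(v)\ge c_\tau\|v\|_{H^1}^2\qquad\text{on }\cN_\tau.
\end{equation}

Let $\mathcal M\subset H^{-1}(\Omega_+)$ be the space of functionals vanishing on $H_-$. It does not depend on $\tau$. The isomorphism $R_+(\tau):H^{-1}(\Omega_+)\to H_+$ is norm continuous in $\tau$ and maps $\mathcal M$ onto $\cN_\tau$. So
$$
Q_\sigma(\mu)=q(R_+(\tau)\mu)-|y|\,\|R_+(\tau)\mu\|^2
$$
is a norm continuous family of bounded quadratic forms on $\mathcal M$, and \eqref{sector} says that $Q_\sigma\ge0$.

The set of $\sigma\in[-M,M]$ with $Q_\sigma\ge0$ is closed. It contains $0$, since there $y=0$ and $q(v)=\|\nabla v\|^2+\eta^2\|v\|^2$. It is relatively open, because $Q_\sigma\ge0$ implies by \eqref{coercive} that $Q_\sigma$ is coercive. It is therefore the whole interval.
\end{proof}

\subsection{The intermediate domain}

\begin{corollary}\label{between}
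Under \eqref{small}, for $\tau=\sigma+i\eta$ with $|\sigma|\le M$ and all $F,F'\in L^2(\R^d)$, we have $p(\tau,F)\ge0$ and
$$
\big|\la(R'(\tau)-R_-(\tau))F,F'\ra\big|\le8\,p(\tau,F)^{1/2}\,p(-\bar\tau,F')^{1/2}.
$$
\end{corollary}

\begin{proof}
Proposition \ref{positive} applies at both $\tau$ and $-\bar\tau$, and gives $p\ge0$. Put
$$
v=(R'-R_-)F\in\cN_\tau\cap H',\qquad w=(R'-R_-)^*F'\in\cN_{-\bar\tau}\cap H'.
$$
We argue as in C\'ea's lemma. Since $K(\tau)F-v=(R_+-R')F$ and $v\in H'$, equation \eqref{weak} gives $b_\tau(K(\tau)F-v,v)=0$. By Lemma \ref{CS},
$$
q(v)\le|b_\tau(v,v)|=|b_\tau(K(\tau)F,v)|\le2\,p(\tau,F)^{1/2}q(v)^{1/2}.
$$
Thus $q(v)\le4p(\tau,F)$. The same argument at $-\bar\tau$ gives $q(w)\le4p(-\bar\tau,F')$. Finally,
$$
\la v,F'\ra=b_\tau(v,(R')^*F')=b_\tau(v,w),
$$
and Lemma \ref{CS} completes the proof.
\end{proof}

\section{The wave estimate}

\subsection{Proof of Theorem \ref{sandwich}}
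Constants in this subsection are absolute. Since $S_D$ is odd in $t$, we may fix $t\ge0$. Choose
$$
\eta=\frac1{1+t},\qquad M=\frac\eta{96\,\varepsilon}.
$$
By \eqref{laplace} and \eqref{hyp}, $\|K(\sigma+i\eta)\|\le2\varepsilon\eta^{-2}$. As $|y|\le2M\eta$ for $|\sigma|\le M$, condition \eqref{small} holds.

We claim that, for $\|F\|=1$,
\begin{equation}\label{integral}
\int\psi(\sigma/M)\,p(\sigma+i\eta,F)\,d\sigma\le C\varepsilon/\eta.
\end{equation}
Consider the two terms in \eqref{identity}. Lemma \ref{inversion} at time zero, applied to $\Omega_+$ and $\Omega_-$, shows that the first contributes at most $C/M=C\varepsilon/\eta$. For the second, Plancherel's theorem, \eqref{laplace} and \eqref{hyp} give
$$
\int\|K(\tau)F\|^2d\sigma\le2\pi\varepsilon^2\int_0^\infty e^{-2\eta s}(1+s)^2ds\le C\varepsilon^2\eta^{-3},
\qquad
\int\|\tau R_+(\tau)F\|^2d\sigma\le\frac\pi\eta .
$$
Since $|y|\le2\eta|\tau|$, the second term contributes at most $C\eta\cdot\varepsilon\eta^{-3/2}\cdot\eta^{-1/2}=C\varepsilon/\eta$. This proves \eqref{integral}.

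Let $F,F'$ be unit vectors. Lemma \ref{inversion} for $\Omega'$ and $\Omega_-$, together with Corollary \ref{between}, gives
\begin{multline*}
e^{-\eta t}\big|\la(S_{\Omega'}(t)-S_{\Omega_-}(t))F,F'\ra\big|\\
\le\frac CM+\frac4\pi\int\psi(\sigma/M)\,p(\sigma+i\eta,F)^{1/2}p(-\sigma+i\eta,F')^{1/2}\,d\sigma .
\end{multline*}
By the Cauchy--Schwarz inequality, \eqref{integral} and the evenness of $\psi$, the right side is at most $C\varepsilon/\eta$. Since $\eta t\le1$, the theorem follows. \qed

\subsection{Proof of Theorem \ref{wave}}
Let $\delta$ be small, put $s=2\delta/c_0$, and take $\Omega_\mp=\Phi_{\pm s}(\Omega)$. Proposition \ref{smooth} gives \eqref{hyp} with $\varepsilon=C\delta$. By \eqref{nested}, Theorem \ref{sandwich} bounds $S_{\Omega'}-S_{\Omega_-}$, and Proposition \ref{smooth} bounds $S_{\Omega_-}-S_\Omega$. This proves \eqref{sine}.

For \eqref{solutions} it remains to treat the cosine. Write $Z(t)=S_{\Omega'}(t)-S_\Omega(t)$. The formula $2C_D(t)S_D(\theta)=S_D(\theta+t)+S_D(\theta-t)$ gives
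\begin{equation}\label{cosine}
\big(C_{\Omega'}(t)-C_\Omega(t)\big)S_\Omega(\theta)=\tfrac12Z(\theta+t)+\tfrac12Z(\theta-t)-C_{\Omega'}(t)Z(\theta).
\end{equation}
This has norm $O(\delta(1+|t|))$ for $0\le\theta\le1$. Let
$$
m(\lambda)=\int_0^1\frac{\sin^2\theta\lambda}{\lambda^2}\,d\theta\ge\frac c{1+\lambda^2},\qquad a_\theta(\lambda)=\frac{\sin\theta\lambda}{\lambda\,m(\lambda)} .
$$
Then $|a_\theta(\lambda)|\le C(1+\lambda)$. Every $f\in H^1_0(\Omega)$ can therefore be written as
$$
f=\int_0^1S_\Omega(\theta)F_\theta\,d\theta,\qquad F_\theta=a_\theta\big(\sqrt{A_\Omega}\big)f,\qquad\|F_\theta\|\le C\|f\|_{H^1}.
$$
Applying \eqref{cosine} to $F_\theta$ and integrating proves \eqref{solutions}. This step uses only \eqref{sine}, which is symmetric in the two sets, so it also covers $f\in H^1_0(\Omega')$. \qed

\subsection{Eigenfunctions and observability}
We give two consequences for bounded $\Omega$. In both, $\Omega'$ is any $\delta$-perturbation with $\delta\le\delta_0$. The first is a stability estimate for eigenfunctions whose constant does not depend on the eigenvalue.

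\begin{corollary}\label{eigen}
Let $A_{\Omega'}\phi=\lambda^2\phi$, with $\|\phi\|=1$ and $\lambda\ge1$. For $0<\gamma\le1$,
$$
\big\|\phi-1_{[\lambda-\gamma,\lambda+\gamma]}\big(\sqrt{A_\Omega}\big)\phi\big\|\le C\lambda\delta/\gamma,
$$
where $C$ depends only on $\Omega$.
\end{corollary}

\begin{proof}
By \eqref{solutions}, $\|C_\Omega(t)\phi-\cos(t\lambda)\phi\|\le C\lambda\delta(1+|t|)$. At $t=0$ this bounds the part of $\phi$ outside $\Omega$. If $\nu$ is the spectral measure of $\phi|_\Omega$ for $\sqrt{A_\Omega}$, it also gives
$$
\int(\cos t\mu-\cos t\lambda)^2\,d\nu(\mu)\le C(\lambda\delta/\gamma)^2,\qquad0\le t\le10/\gamma.
$$
When $|\mu-\lambda|\ge\gamma$, the mean of the integrand over this time interval is at least $\frac12-\frac1{40}-\frac15>\frac14$. Averaging in $t$ finishes the proof.
\end{proof}

For a solution $u$ in a bounded open set $D$, let $E_D(u)=\|u(t)\|^2+\|A_D^{-1/2}\partial_tu(t)\|^2$. This is independent of $t$.

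\begin{corollary}\label{observe}
Let $\omega\subset\Omega$ be measurable, and suppose that $E_\Omega(u)\le C_1\|u\|^2_{L^2((0,T)\times\omega)}$ for all solutions in $\Omega$. Then there are $c,C_2>0$, independent of $\delta$ and $\Omega'$, such that
$$
E_{\Omega'}(u')\le C_2\|u'\|^2_{L^2((0,T)\times\omega)}
$$
for all solutions in $\Omega'$ spanned by eigenfunctions of frequency at most $c/\delta$.
\end{corollary}

\begin{proof}
Normalize so that $E_{\Omega'}(u')=1$. All the sets $\Omega'$ lie in one ball, so their eigenfrequencies have a common positive lower bound. The Gram matrix of $\cos\lambda t$ and $\sin\lambda t$ on $[0,1]$ has least eigenvalue $\frac12(1-|\sin\lambda|/\lambda)$. Hence $\sup_{0\le t\le1}\|u'(t)\|\ge c_1$ for a fixed $c_1>0$.

The data of $u'$ satisfy $\|f\|_{H^1}+\|g\|\le Cc/\delta$. By \eqref{solutions}, the solution $u$ in $\Omega$ with these data has $\|u(t)-u'(t)\|\le Cc$ for $0\le t\le\max(1,T)$. Therefore $E_\Omega(u)^{1/2}\ge c_1-Cc$, and
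$$
\|u'\|_{L^2((0,T)\times\omega)}\ge C_1^{-1/2}(c_1-Cc)-Cc.
$$
It remains to choose $c$ small.
\end{proof}

\section{Time-harmonic waves: proof of Theorem \ref{helmholtz}}

We may assume $c\le\delta_0$, so that $\delta\le\delta_0$. Choose $a$ so that the open ball $B(0,a)$ contains $\{|\rho|\le\delta_0\}$. The complement of this ball is connected, so it lies either in both $\Omega$ and $\Omega'$ or in neither.

Let $t\ge0$, and suppose that $F$ vanishes on $B(0,a+t)$. By finite speed of propagation in $\R^d$, the functions $S_\Omega(t)F$ and $S_{\Omega'}(t)F$ both equal the free solution in the first case. In the second case both vanish. Since $Z(t)=S_{\Omega'}(t)-S_\Omega(t)$ is self-adjoint, it follows that
$$
Z(t)=1_{B(0,a+t)}\,Z(t)\,1_{B(0,a+t)}.
$$
Put $\tau_0=k+i$ and $V=\jx(R_{\Omega'}(\tau_0)-R_\Omega(\tau_0))\jx$. By \eqref{laplace} and \eqref{sine},
\begin{equation}\label{V}
\|V\|\le C\delta\int_0^\infty e^{-t}(1+t)^3dt\le C\delta .
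\end{equation}

We now pass to the real axis. Let $\tau=k+i\epsilon$ with $0<\epsilon<1$, and let $\zeta=\tau^2-\tau_0^2$, so that $|\zeta|\le Ck$. On $L^2(\R^d)$ the resolvent identity reads $1+\zeta R_D(\tau)=(1-\zeta R_D(\tau_0))^{-1}$. Subtracting the identities for the two sets gives
$$
R_{\Omega'}(\tau)-R_\Omega(\tau)=\big(1+\zeta R_\Omega(\tau)\big)\big(R_{\Omega'}(\tau_0)-R_\Omega(\tau_0)\big)\big(1+\zeta R_{\Omega'}(\tau)\big).
$$
In terms of
$$
Y_\epsilon=\jx^{-1}\big(1+\zeta R_\Omega(\tau)\big)\jx^{-1},\qquad U_\epsilon=\jx^{-1}\big(R_{\Omega'}(\tau)-R_\Omega(\tau)\big)\jx^{-1},
$$
this says that $U_\epsilon=Y_\epsilon V(Y_\epsilon+\zeta U_\epsilon)$. As $\epsilon\downarrow0$, the operator $Y_\epsilon$ converges to a limit of norm at most $CN(k)$. By \eqref{V} and \eqref{threshold}, we have $\|\zeta Y_\epsilon V\|\le\frac12$ when $c$ and $\epsilon$ are small. Thus
$$
U_\epsilon=(1-\zeta Y_\epsilon V)^{-1}Y_\epsilon VY_\epsilon
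$$
converges to a limit of norm at most $C\delta N(k)^2$. This proves that $G_{\Omega'}(k)$ exists and satisfies \eqref{resdiff}.

Finally, let $\Omega$ be an exterior domain and $u_{\rm inc}=e^{ik\,x\cdot e}$ with $|e|=1$. Take $\chi\in C_0^\infty(\R^d)$ equal to $1$ near $\overline{B(0,a)}$. The total field in $D=\Omega$ or $D=\Omega'$ is
$$
(1-\chi)u_{\rm inc}-R_D(k+i0)[\Delta,\chi]u_{\rm inc}.
$$
The source $[\Delta,\chi]u_{\rm inc}$ has fixed compact support and norm $O(k)$. The last assertion therefore follows from \eqref{resdiff}. \qed

\begin{remark}
Resolvent bounds for obstacles are usually stated with compactly supported cutoffs. To pass to the weight $\jx^{-1}$, use the identity
$$
R_\Omega=(1-\chi)R_{\R^d}+R_\Omega\big(\chi-[\Delta,\chi]R_{\R^d}\big)
$$
and its transpose, with Agmon's estimate \cite{Ag}
$$
k\|\jx^{-1}R_{\R^d}(k+i0)\jx^{-1}\|+\|\jx^{-1}\nabla R_{\R^d}(k+i0)\jx^{-1}\|\le C,\qquad k\ge1.
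$$
They show that $N(k)$ is comparable to $1+k\|\tilde\chi R_\Omega(k+i0)\tilde\chi\|$ for any fixed $\tilde\chi\in C_0^\infty$ equal to $1$ on $\supp\chi$.
\end{remark}

\section{Optimality: examples with balls}\label{S:sharp}

We begin with examples that are available for every $\Omega$. For small $\delta$, the layer $\{0<\rho<\delta\}$ contains a closed ball $B$ of radius comparable to $\delta$.

Take $\Omega'=\Omega\setminus B$, and a unit vector $F\in H^1$ supported in $B$ with $\|\nabla F\|\le C/\delta$. Then $S_{\Omega'}(t)F=0$, whereas $\|S_\Omega(t)F-tF\|\le\frac12t^2\|\nabla F\|$. When $t$ is a small multiple of $\delta$, we get $\|S_{\Omega'}(t)-S_\Omega(t)\|\ge c\delta$. So the rate in \eqref{sine} is attained.

Next let $\lambda_1$ be the lowest eigenfrequency of the unit ball. If $k\delta$ exceeds a suitable constant, $B$ contains a sphere of radius $\lambda_1/k$. Removing this sphere from $\Omega$ gives a $\delta$-perturbation with eigenvalue $k^2$, so $G_{\Omega'}(k)$ does not exist. The range $k\le c/\delta$ in the nontrapping case of Theorem \ref{helmholtz} is thus optimal up to the constant. The eigenfunction is supported in $B$, so the same is true of the range in Corollary \ref{observe} when $\overline\omega\subset\Omega$.

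Now let $\Omega$ be the unit ball and $\Omega'=(1+\delta)\Omega$. The lowest eigenfrequencies are $\lambda_1$ and $\lambda_1/(1+\delta)$, and the normalized ground states differ by $O(\delta)$. Testing on the ground state of $\Omega$ at the times $t\in(2\pi/\lambda_1)\mathbb N$ with $t\le1/(\lambda_1\delta)$ gives
$$
\|S_{\Omega'}(t)-S_\Omega(t)\|\ge c\delta t-C\delta .
$$
The linear growth in \eqref{sine} is therefore necessary.

The same domains show that \eqref{threshold} is sharp when $N(k)$ is large. Let $\lambda$ be any eigenfrequency of the unit ball. Take $k\in(\lambda-1,\lambda)$ so close to $\lambda$ that $\lambda^2$ is the eigenvalue nearest to $k^2$. Then $N(k)$ is comparable to $1/(\lambda-k)$. For $\delta=(\lambda-k)/k$, the number $k^2$ is an eigenvalue of $(1+\delta)\Omega$. Here $k\delta N(k)$ is comparable to $1$, while $k\delta$ is as small as we please.

\begin{remark}
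Subwavelength perturbations can also be seen in exterior problems with trapping. There are obstacles whose cutoff resolvent grows faster than any power along a sequence $k_j\to\infty$ \cite{BCGLL}. By \cite{LSW}, the cutoff resolvent is polynomially bounded outside a set of wavenumbers of finite measure. It is therefore polynomially bounded along some sequence $k_j'$ with $k_j'-k_j\to0$. Dilation by $k_j'/k_j$ is a $\delta_j$-perturbation with $k_j\delta_j\to0$, and it changes the norm of the cutoff resolvent at $k_j$ by an unbounded factor.
\end{remark}

\begin{remark}
The Dirichlet condition cannot be replaced by the Neumann condition in Theorem \ref{wave}. Take $\Omega'=\Omega\setminus\partial B$, with $B$ as above, and $F=|B|^{-1/2}1_B$. At time $1$, the Neumann solution in $\Omega'$ with data $(0,F)$ equals $F$. The Neumann solution in $\Omega$ is bounded in $H^1(\Omega)$, so its norm in $L^2(B)$ tends to zero with $\delta$.
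\end{remark}

\begin{thebibliography}{BCGLL}

\bibitem[Ag]{Ag} S. Agmon, \emph{Spectral properties of Schr\"odinger operators and scattering theory}, Ann. Scuola Norm. Sup. Pisa (4) \textbf{2} (1975), 151--218.

\bibitem[BBL]{BBL} G. Barbatis, V. I. Burenkov and P. D. Lamberti, \emph{Stability estimates for resolvents, eigenvalues and eigenfunctions of elliptic operators on variable domains}, in Around the Research of Vladimir Maz'ya II, Springer, 2010; arXiv:0810.3823.

\bibitem[BS]{BS} P. Beckmann and A. Spizzichino, \emph{The Scattering of Electromagnetic Waves from Rough Surfaces}, Pergamon, 1963.

\bibitem[BCGLL]{BCGLL} T. Betcke, S. N. Chandler-Wilde, I. G. Graham, S. Langdon and M. Lindner, \emph{Condition number estimates for combined potential integral operators in acoustics and their boundary element discretisation}, Numer. Methods Partial Differential Equations \textbf{27} (2011), 31--69.

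\bibitem[BL]{BL} V. I. Burenkov and P. D. Lamberti, \emph{Spectral stability of Dirichlet second order uniformly elliptic operators}, J. Differential Equations \textbf{244} (2008), 1712--1740.

\bibitem[CM]{CM} S. N. Chandler-Wilde and P. Monk, \emph{Wave-number-explicit bounds in time-harmonic scattering}, SIAM J. Math. Anal. \textbf{39} (2008), 1428--1455.

\bibitem[CS]{CS} T. Chaumont-Frelet and E. A. Spence, \emph{The geometric error is less than the pollution error when solving the high-frequency Helmholtz equation with high-order FEM on curved domains}, arXiv:2401.16413.

\bibitem[CGI]{CGI} B. Colbois, A. Girouard and M. Iversen, \emph{Uniform stability of the Dirichlet spectrum for rough outer perturbations}, arXiv:1206.2616.

\bibitem[HT]{HT} A. Hassell and T. Tao, \emph{Upper and lower bounds for normal derivatives of Dirichlet eigenfunctions}, Math. Res. Lett. \textbf{9} (2002), 289--305.

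\bibitem[HR]{HR} J. W. Helton and J. V. Ralston, \emph{The first variation of the scattering matrix}, J. Differential Equations \textbf{21} (1976), 378--394.

\bibitem[HDP]{HDP} F. Henr\'iquez, J. D\"olz and J. Pinto, \emph{Shape holomorphy of the Calder\'on projector on Lipschitz surfaces: frequency-explicit bounds for the Helmholtz operator}, arXiv:2611.12659.

\bibitem[HSS]{HSS} R. Hiptmair, Ch. Schwab and E. A. Spence, \emph{Frequency-explicit shape holomorphy in uncertainty quantification for acoustic scattering}, arXiv:2408.01194.

\bibitem[KWN]{KWN} D. A. Kopriva, A. R. Winters and J. Nordstr\"om, \emph{Global bounds for the error in solutions of linear hyperbolic systems due to inaccurate boundary geometry}, arXiv:2503.20044.

\bibitem[LSW]{LSW} D. Lafontaine, E. A. Spence and J. Wunsch, \emph{For most frequencies, strong trapping has a weak effect in frequency-domain scattering}, Comm. Pure Appl. Math. \textbf{74} (2021), 2025--2063.

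\bibitem[MS]{MS} R. B. Melrose and J. Sj\"ostrand, \emph{Singularities of boundary value problems. II}, Comm. Pure Appl. Math. \textbf{35} (1982), 129--168.

\bibitem[RT]{RT} J. Rauch and M. Taylor, \emph{Potential and scattering theory on wildly perturbed domains}, J. Funct. Anal. \textbf{18} (1975), 27--59.

\bibitem[Re]{Re} F. Rellich, \emph{Darstellung der Eigenwerte von $\Delta u+\lambda u=0$ durch ein Randintegral}, Math. Z. \textbf{46} (1940), 635--636.

\bibitem[SS]{SS} G. Savar\'e and G. Schimperna, \emph{Domain perturbations and estimates for the solutions of second order elliptic equations}, J. Math. Pures Appl. \textbf{81} (2002), 1071--1112.

\bibitem[Sch]{Sch} A. H. Schatz, \emph{An observation concerning Ritz--Galerkin methods with indefinite bilinear forms}, Math. Comp. \textbf{28} (1974), 959--962.

\bibitem[Va]{Va} B. R. Vainberg, \emph{On the short wave asymptotic behaviour of solutions of stationary problems and the asymptotic behaviour as $t\to\infty$ of solutions of non-stationary problems}, Russian Math. Surveys \textbf{30} (1975), no. 2, 1--58.

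\end{thebibliography}

\end{document}
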